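# Exact cluster exponents across an extended critical region in a neutral rainforest model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Censuses and simulations suggest that the dominant species of a tropical forest forms scale-free clusters over a whole range of linking distances. We prove that such a range exists in the spatially explicit neutral model when the dispersal length grows as a power of the plot size, and we compute its exponents exactly. The susceptibility diverges on an explicit interval, with a continuously varying exponent. The local Fisher exponent runs from 2 to 3, and the exponents differ from those of ordinary percolation even at the threshold. The region is produced by rare fluctuations of the local density and needs no fine-tuning.

---

Power laws in living systems are often read as a sign of proximity to a phase transition [1]. For vegetation, the test is geometric: one links plants closer than a distance $r$ and studies the resulting clusters. For independently placed plants, the cluster sizes have a power-law tail at only one value of $r$ [2].

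Villegas, Gili, Caldarelli and Gabrielli [3] found a different behavior in the most abundant species of Barro Colorado Island (BCI). Its susceptibility is large over a broad range of $r$, and its cluster sizes follow power laws with variable exponents. They saw the same in simulations of the spatially explicit neutral model, whose phase diagram had been mapped numerically in Ref. [4], and suggested that the forest operates near a percolation critical point. More recent work finds that this model also describes the correlations between BCI species beyond a few tens of meters [5]. To our knowledge, the existence, limits and exponents of the extended region have not been derived.

The closest rigorous results concern other quantities. Cox and Griffeath [6] showed that the local density of the planar voter model diffuses in the logarithm of the scale. Bramson, Cox and Durrett [7] obtained species–area and abundance laws, and Lalley and Zheng [8] bounded the occupancy of planar branching walks by a squared logarithm. For the planar Gaussian free field, much is known about high points [9] and about the connectivity of level sets [10–12].

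Here we combine these ideas to obtain the cluster exponents of the dominant species at every linking distance. The proof is given in the Supplementary Information.

*Spatially explicit neutral model (SENM).—* Each site of $\mathbb Z^2$ holds a tree, which is replaced at rate one. With probability $\nu$ the new tree founds a species. Otherwise it copies a site drawn uniformly from the square of half-width $K$ around it. Excluding the central site would only rescale time and change $\nu$ by a factor $1+o(1)$. The dispersal variance per coordinate is $\sigma^2=K(K+1)/3$.

We observe the stationary state in a square plot $W$ of side $L\to\infty$, with
$$K=L^{\beta+o(1)},\qquad \nu=L^{-2\alpha+o(1)},\qquad 0<\beta<1,\quad \alpha>1-\beta .$$
The last condition says that the correlation length $\sigma/\sqrt\nu$ exceeds the plot. Keeping $\nu L^2$ fixed, as in Ref. [3], corresponds to $\alpha=1$. We put
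$$\omega=1-\beta,\qquad h=\sqrt{\beta(\alpha-\omega)} .$$

Let the most abundant species have $N$ trees in $W$, with mean nearest-neighbor distance MNN. Link those at distance at most $r=\hat r\,\mathrm{MNN}$, and let $S_1\ge S_2\ge\cdots$ be the cluster sizes. Discarding the largest cluster, define the cumulative count and the susceptibility by
$$\mathcal N(S)=\#\{i\ge2:S_i\ge S\},\qquad \chi=\frac{\sum_{i\ge2}S_i^2}{\sum_{i\ge2}S_i}.$$
Finally, let $\hat r_c\simeq2.397$ be the percolation threshold of a Poisson pattern in these units [13].

*Exact cluster statistics.—* All the exponents depend on the single combination
$$\Delta=\frac h\omega\left|1-\frac{\hat r_c}{\hat r}\right| . \tag{1}$$

**Theorem.** Fix $\hat r>0$ and write $x_+=\max(x,0)$. The following hold with $o(1)\to0$ in probability.

(i) $N=(1+o(1))\,h^2L^2\ln^2L/(\pi\sigma^2)$ and $\mathrm{MNN}=(1+o(1))\,L/(2\sqrt N)$.

(ii) For $0<s<1-\Delta$,
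$$\mathcal N(N^s)=N^{\,1-s-\Delta^2/(1-s)+o(1)} . \tag{2}$$

(iii) $S_2=N^{(1-\Delta)_++o(1)}$. The same holds for $S_1$ if $\hat r\le\hat r_c$, while $S_1=N^{1+o(1)}$ if $\hat r>\hat r_c$.

(iv) The susceptibility is
$$\chi=N^{(1-2\Delta)_++o(1)} . \tag{3}$$

For fixed $\nu L^2$ we have $h=\beta$. The susceptibility then diverges as a power of $N$ exactly when
$$\frac{2\beta}{1+\beta}<\frac{\hat r}{\hat r_c}<\frac{2\beta}{(3\beta-1)_+}. \tag{4}$$
This interval is unbounded for $\beta\le1/3$ and shrinks to the Poisson threshold as $\beta\to1$. It thus interpolates between the scale-invariant and random regimes described in Ref. [3].

The slope of Eq. (2) defines a local Fisher exponent,
$$\tau(s)=2+\frac{\Delta^2}{(1-s)^2}.$$
Off threshold, it rises from $2+\Delta^2$ for small clusters to $3$ at the cutoff. This agrees qualitatively with the slopes between about $2$ and $2.5$ reported in Ref. [3]. At $\hat r_c$ we obtain $\tau=2$ and $\chi=N^{1+o(1)}$. Ordinary planar percolation would give $\tau=187/91$ and $\chi\sim N^{43/48}$.

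*Origin of the extended region.—* The following heuristic picture guides the proof. Average the density of a species over a length $\sigma L^u$, so that $u=0$ is the dispersal scale and $u=\omega$ is the plot. Demographic noise has a variance proportional to the density, so the square root of the density has constant noise. Call it the height. Suitably normalized, the height is a log-correlated Gaussian field, which changes by $d$ over a range $U$ of scales with probability $L^{-2d^2/U}$.

About $L^{2\beta}$ species overlap in the plot, each having fluctuated over a range $\alpha-\omega$. The highest therefore reaches height $h$. Local percolation requires height $h\hat r_c/\hat r$, which differs from $h$ by $\omega\Delta$.

Below threshold, large clusters sit on rare peaks. Above threshold, the large finite clusters are islands inside rare depressions. Counting either kind of region gives Eq. (2).

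*Outlook.—* The extended region resembles a Griffiths phase [14]. The proof shows that the dominant species differs from an independent pattern in only $o(N)$ sites, yet its susceptibility grows as a power of $N$. A broad region of divergent susceptibility therefore does not, by itself, show that a forest is tuned to a transition.

The theorem does not cover fixed $K$, which was used in the finite-size analysis of Ref. [3]. We also do not quantify the $o(1)$ terms, which may be large at $L=512$, and we make no fit to BCI. Equations (1)–(4) give a neutral benchmark for such comparisons.

---

# Supplementary information

## I. THE DENSITY OF A SINGLE SPECIES

### A. Conventions

Put $\ell=\ln L$, let $0\in W$, and let $q$ be the dispersal law. Time $t$ is measured back from the census, so the process evolves as $t$ decreases. Positive constants $c,C$ may change from line to line.

A *family* is the set of unmutated descendants of one tree alive at a time $T\le\ell^2/\nu$. Its indicator is $\eta^t$. Site $y$ joins it at rate $(1-\nu)q*\eta(y)$ and leaves it at rate $1-(1-\nu)q*\eta(y)$.

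"With overwhelming probability" (w.o.p.) means with probability at least $1-L^{-A}$, where $A$ is fixed but as large as we like. Constants may depend on $A$. W.o.p., every species in $W$ is younger than $\ell^2/\nu$, and its whole history lies within distance $L^C$ of $W$. All sites below lie in such a region.

Founding events form a Poisson process, with polynomially many points in this region. By the Mecke formula, a statement that holds w.o.p. for each family holds w.o.p. for all these species at once.

Let $P_t$ be the mean semigroup, generated by $f\mapsto(1-\nu)q*f-f$. Put $t_*=1/(\nu\ell)$ and
$$g_t=\sigma^2P_tq,\qquad H_t(z)=\frac{e^{-|z|/(\sigma\sqrt{1+t})}}{1+t},\qquad \Gamma_t(z)=\frac{e^{-|z|^2/(2\sigma^2t)}}{2\pi t}\,\mathbf 1_{|z|\le\ell\sigma\sqrt t}.$$

We use standard random-walk estimates, which are uniform in $K$. They are the local limit theorem, the bound $q^{*n}(z)\le C(n\sigma^2)^{-1}e^{-c|z|^2/(n\sigma^2)}$, and, for $n\ge2$, the same bound on the gradient with an extra factor $1/(\sigma\sqrt n)$. Summing over the number of jumps gives
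$$|f|\le H_a\ \Rightarrow\ |P_tf|\le CH_{a+t}, \tag{S1}$$
$$|f|\le H_a,\ \ \textstyle\sum f=0\ \Rightarrow\ |P_tf|\le C\sqrt{\tfrac{1+a}{1+a+t}}\,H_{a+t}, \tag{S2}$$
$$|g_t-\Gamma_t|\le o(1)H_t\qquad(\ell^2\le t\le t_*). \tag{S3}$$

If $M(y)$ is the compensated jump process at $y$ and $y_0$ is the founder's site, then
$$\langle f,\eta^s\rangle=P_{T-s}f(y_0)+\int_s^T\sum_yP_{t-s}f(y)\,dM^t(y). \tag{S4}$$
In particular, the smoothed density $m_x(t)=g_t*\eta^t(x)$ is a martingale after the founding.

We repeatedly use Freedman's inequality. For a martingale $X$ starting at zero with jumps at most $J$,
$$\mathbb P(\sup|X|\ge a,\ \langle X\rangle\le v)\le2e^{-a^2/[2(v+Ja)]}.$$

### B. Regularity

**Lemma 1.** The following hold w.o.p.

(a) $\sigma^2q*\eta^t(x)\le B:=\ell^{9/4}$ for all $x$ and $t$.

(b) $m_x(t_*)\le\ell^{7/4}$ for all $x$.

(c) Let $\ell^2\le t\le t_*$ and $0\le s\le2t$. Suppose that $\sum f=\sigma^2$ and $0\le f\le CH_a(y-\cdot)$, where $t/\ell^2\le1+a\le3t$ and $|y-x|\le2\ell\sigma\sqrt t$. Then
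$$|\langle f,\eta^s\rangle-m_x(t)|\le\ell^{7/4}.$$
This holds simultaneously for all $s,t$ and for polynomially many pairs $(f,x)$.

*Proof.* The jump rate at $y$ is at most $\eta(y)+q*\eta(y)$, and $H_t$ varies by a bounded factor over distance $K$. While (a) holds, an integrand bounded by a translate of $CH_t$ therefore produces quadratic variation at rate at most $CB/(1+t)$.

For (a), take $f=\sigma^2q(x-\cdot)$ and $s\in\frac12\mathbb N$ in (S4), and stop at the first failure of (a). The quadratic variation is at most $CB\ell$, so the martingale reaches $B/2$ with probability at most $2e^{-c\ell^{5/4}}$. A failure of (a) would force this for some $x$ and the next grid time $s$. A union bound proves (a).

For (b), the quadratic variation is at most $CB\ln\ell$.

For (c), apply (S4) to $e^{-\nu s}\langle f,\eta^s\rangle-m_x(t)$. By (S1), times up to $\ell^2t$ contribute at most $CB\ln\ell$ to the quadratic variation. At time $\ell^2t$ the integrand has zero sum and is bounded by $CH_{2\ell^2t}(x-\cdot)$. By (S2), the remaining times contribute at most $CB$.

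Freedman's inequality now gives (b) and (c), since removing $e^{-\nu s}$ costs only $CB/\ell$. To cover all times, use a grid of spacing $L^{-C}$. W.o.p. each of its intervals contains at most $\ell$ events in the region. ∎

Divide $[\ell^2,t_*]$ into *slabs* whose endpoints have ratio $1+1/\ln\ell$. Define
$$t(u)=\ell^2L^{2u},\qquad R(u)=\sigma\sqrt{t(u)},\qquad \varphi_x(u)=\frac{\sqrt{\pi m_x(t(u))}}{\ell}.$$
Scales $u$ are always rounded to slab endpoints, of which there are $L^{o(1)}$. Up to $o(1)$ changes in $u$, we have $t(\alpha)=t_*$ and $R(\omega)=L$.

By Lemma 1, $\varphi_x(\alpha)=o(1)$. Moreover, $\varphi_x(u)$ changes by $o(1)$ when $x$ moves by $CR(u)$ or when $R(u)$ changes by a bounded factor.

### C. Coupling with a Gaussian field

Given a space-time white noise $\mathcal W$, let
$$G_x(u,u')=\frac{\sqrt{\pi/2}}{\sigma\ell}\int_{t(u)}^{t(u')}\!\!\int\Gamma_t(x-y)\,\mathcal W(dy\,dt).$$
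Its variance is $(1+o(1))(u'-u)/(4\ell)$, its covariances are nonnegative, and its range of dependence is $2\ell R(u')$. If $|x-y|\le CR(u)$, then $G_x-G_y$ has variance $O(\ell^{-2})$, so it is $o(1)$ w.o.p.

**Lemma 2.** A family can be coupled with $\mathcal W$ so that the noise arriving after any slab endpoint is independent of the history up to that endpoint, and the following holds. For fixed $\epsilon>0$, w.o.p., whenever $\varphi_x\ge\epsilon$ on $[u,u']$,
$$|\varphi_x(u)-\varphi_x(u')-G_x(u,u')|\le\epsilon .$$

*Proof.* Cut the slab opening at time $t$ into square cells of side $\lceil\sigma\sqrt t/\ln\ell\rceil$. Let cell $k$ have $n_k$ sites, duration $d_k$ and corner $z_k$. Put $\mu_k=\max(1,m_{z_k}(t))$ and $\lambda_k=n_k\mu_k/\sigma^2$. By Lemma 1, the total birth and death rates in the cell both equal $\lambda_k+O(n_k\ell^{7/4}/\sigma^2)$ throughout the slab.

Generate these births and deaths by thinning two independent Poisson measures. Thin the same measures at the frozen rate $\lambda_k$, and let $\xi_k$ be the difference of the two frozen counts divided by $\sqrt{2\lambda_kd_k}$. Given the past, the $\xi_k$ of a slab are independent.

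Couple each $\xi_k$ by quantiles with a standard Gaussian $Z_k$. The $Z_k$ are then independent of each other and of the past. Complete them to a white noise with $\mathcal W(\text{cell }k)=\sqrt{n_kd_k}\,Z_k$.

Fix $x$, and call a slab *active* if $\varphi_x\ge\epsilon$ at its opening. Let $\Gamma_k=\Gamma_t(x-z_k)$ and $w_k=\Gamma_k\sqrt{n_kd_k/2}/\sigma$. Then $\max w_k\le C$ and $\sum w_k^2\le C\ell$. We make four replacements in sums over active slabs. Each has error $o(\ell)$ w.o.p., uniformly over partial sums.

1. Replace the increments of $\sqrt{m_x}$ by $\int dm_x/(2\sqrt{m_x})$. Since $m_x\ge c\ell^2$, Taylor's formula bounds the error by $C\ell^{-3}$ times the sum of the squared jumps of $m_x$. That sum is at most $CB\ell$ w.o.p.

2. Replace this integral by $\sum w_k\xi_k$. The difference is a martingale with jumps $o(1)$. In cells within $2\ell\sigma\sqrt t$ of $x$ we have $\mu_k=(1+o(1))m_x$. Events accepted by only one thinning thus have rate $o(\lambda_k)$. For events accepted by both, the two integrands differ by $o(1)H_t/\sqrt{m_x}$, by (S3). Farther cells contribute $O(Be^{-\ell}/t)$ to the rate of quadratic variation. The total rate is therefore $o(1/t)$, and its integral is $o(\ell)$. Freedman's inequality applies.

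3. Replace $\xi_k$ by $Z_k$. Since $\lambda_kd_k\to\infty$ uniformly, $\xi_k-Z_k\to0$ in probability. It is conditionally centered, with bounded exponential moments of every order. Hence its conditional log moment generating function at any bounded $w$ is at most $o(1)w^2$. An error $\epsilon'\ell$ then has probability at most $2\exp(-\zeta\epsilon'\ell+o(\ell))$ for every fixed $\zeta$.

4. Replace $\Gamma_k$ by the exact kernel. The error is a sum of conditionally Gaussian terms with total variance $o(\ell)$.

Multiplying by $\sqrt\pi/\ell$ and taking a union bound over $x$ proves the lemma. ∎

Fix $\gamma>0$. W.o.p., whenever $u\le u'\le u+\gamma\le\alpha$ and $|x-y|\le CR(u+\gamma)$,
$$|G_x(u,u')|+|\varphi_x(u)-\varphi_y(u')|\le C\sqrt\gamma . \tag{S5}$$
For $G$ this is a Gaussian union bound. For $\varphi$, apply Lemma 2 on the stretches where $\varphi\ge\sqrt\gamma$, and compare $x$ with $y$ at scale $u+\gamma$.

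## II. PERCOLATION IN THE DENSITY LANDSCAPE

### A. Peaks and depressions

The next lemma adapts the branching argument for high points [9].

**Lemma 3.** Fix $0\le u<u'\le\omega$, $|v|<1$ and $a>0$ with $a+v(u'-u)>0$. W.o.p., every square of side $R(u')$ on which $\varphi(u')=a+o(1)$ contains at least
$$L^{2(u'-u)(1-v^2)-o(1)}$$
sites $x$, at mutual distance at least $R(u)$, such that $\varphi_x(w)=a+v(u'-w)+o(1)$ on $[u,u']$.

*Proof.* Divide $[u,u']$ into steps of small length $\gamma$, and put $u_j=u'-j\gamma$. Start from the center of the square. Give each point of generation $j$ a grid of $L^{2\gamma-o(1)}$ children, within $R(u_j)/4$ of it and spaced by $\ell^2R(u_{j+1})$.

Keep all points of generations one and two. Afterwards keep a child $y$ if $|G_y(u_{j+1},u_j)-v\gamma|\le\gamma^2$. This has probability at least $L^{-2v^2\gamma-o(1)}$.

The numbers of children kept by different parents are independent, independent of earlier generations, and at most $L^{2\gamma}$. Inductively there are at least $L^{4\gamma-o(1)}$ parents, because $|v|<1$. By Chernoff's bound, each generation w.o.p. has at least half its conditional mean size.

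A final point lies within $R(u_{j+1})$ of its ancestor in generation $j+1$. Their increments on $[u_{j+1},u_j]$ therefore agree up to $o(1)$. With (S5), this shows that $G$ follows the prescribed line within $C\sqrt\gamma$.

Let $\gamma\to0$ slowly. The line stays away from zero and $\varphi$ moves by $o(1)$ per slab, so Lemma 2 transfers the conclusion to $\varphi$. ∎

### B. Crossings

We must show that small-scale fluctuations do not shift the percolation threshold. We use symmetry and Gaussian concentration, as is done for crossings in Liouville first passage percolation [15].

An *$R$-domino* is a $2R\times R$ lattice rectangle of either orientation. It is always crossed in its long direction.

**Lemma 4.** Fix $u<u'$ and $\epsilon,\gamma>0$. W.o.p., every $R(u'+\gamma)$-domino is crossed by a lattice path on which $G(u,u')\ge-\epsilon$. The same holds for $-G$.

*Proof.* Let $d=2\ell R(u')$. In a square of side $d$, either $\{G\ge0\}$ crosses horizontally, or $\{G<0\}$ crosses vertically with diagonal steps allowed. Neighboring values differ by $o(1)$. By symmetry, $\{G\ge-\epsilon/2\}$ therefore crosses the square with probability at least $1/2-o(1)$.

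This set is positively associated [16] and invariant under the lattice symmetries. For such processes, the probability of a long crossing is at least a universal increasing homeomorphism of the probability of a short crossing [17]. A $d$-domino is thus crossed with probability at least $c$.

The highest level at which the domino is crossed is a 1-Lipschitz function of $G$ in the supremum norm. By Gaussian concentration, it fluctuates by $O(\ell^{-1/2})$. The crossing probability at level $-\epsilon$ therefore tends to one.

These events have range of dependence $O(d)$. A Peierls argument then bounds the failure probability for an $R$-domino by $L^Ce^{-cR/d}$. ∎

To pass from densities to trees, give each replacement an independent uniform mark. Let the family take the site when the mark is at most $(1-\nu)q*\eta$. The last marks $U_x$ before the census are independent and uniform. Put
$$\rho(a)=\frac{a^2\ell^2}{\pi\sigma^2},\qquad \mathcal B(a)=\{x:U_x\le\rho(a)\}.$$

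Consider a family older than $\ell^2$. W.o.p. every site of $W$ was replaced within time $\ell^2$ of the census. Lemma 1(c) then gives, for fixed $a>\epsilon>0$,
$$\eta^0\supseteq\mathcal B(a-\epsilon)\ \text{ on }\{\varphi(0)\ge a\},\qquad \eta^0\subseteq\mathcal B(a+\epsilon)\ \text{ on }\{\varphi(0)\le a\}. \tag{S6}$$

Call the union of the discs of radius $r/2$ around the family's trees in $W$ *occupied*, and its complement *vacant*.

**Lemma 5.** Fix $b>0$ and $0<\epsilon<b/2$, and suppose that $2r\sqrt{\rho(b)}\to\hat r_c$. W.o.p., the following holds for every $u\in[\epsilon,\omega]$, every rectangle $\mathcal R\subseteq W$ with sides within a fixed factor of $R(u)$, and every $x\in\mathcal R$.

- If $\varphi_x(u)\ge b+\epsilon$, the occupied set crosses $\mathcal R$ in both directions.
- If $\varphi_x(u)\le b-\epsilon$, the vacant set does.

*Proof.* A supercritical planar Poisson disc model crosses an $R$-domino, using discs centered in it, except with probability $Ce^{-cR/r}$. In the subcritical case the vacant set crosses with the same bound [2].

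The set $\mathcal B(a)$ is a Poisson process rounded to the lattice. Also $r\to\infty$ and $R(0)/r\asymp\ell^2$. Hence w.o.p. all $R(0)$-dominoes have occupied crossings for $\mathcal B(a)$ if $a>b$, and vacant crossings if $a<b$. By monotonicity, this also covers random $r$.

We use a planar gluing fact. Suppose that a path crosses $\mathcal R$, and that a set $E$ crosses every $R$-domino of $\mathcal R$ within $CR$ of the path. Then $E$ crosses $\mathcal R$ within $CR$ of the path.

Choose $\gamma$ with $C\sqrt\gamma\ll\epsilon$, and then $\gamma'<\gamma$ with $C\sqrt{\gamma'}\le\gamma^2$. Put $u_j=j\gamma$, and choose $J$ with $u_J\in[u-2\gamma,u-\gamma]$. In the first case, (S5) shows that a straight crossing has $\varphi(u_J)\ge b+\epsilon-C\sqrt\gamma$.

Suppose that a crossing has $\varphi(u_j)\ge a\ge b$. By (S5), $\varphi(u_j)\ge a-\gamma^2$ within $CR(u_j+\gamma')$ of it. Lemma 4 and gluing give a crossing in this neighborhood with $G(u_{j-1},u_j)\ge-\gamma^2$. Along it, $\varphi\ge b/2$ throughout the step, so Lemma 2 gives $\varphi(u_{j-1})\ge a-3\gamma^2$.

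The total loss over all steps is at most $3\gamma$. We obtain a crossing with $\varphi(0)\ge b+\epsilon/2$ on its $CR(0)$-neighborhood. Equation (S6) and one more gluing give the occupied crossing.

The vacant case is the same with $-G$. If $\varphi$ falls below $b/4$ during a step, (S5) leaves it below $b/2$ at the end of that step, so Lemma 2 is not needed at such sites. ∎

Lemma 5 has two consequences, with distances measured in the supremum norm.

**(A) Confinement.** Let $\epsilon\le u<\omega$. If a tree $x$ has $\varphi_x(u)\le b-\epsilon$, its cluster stays within $R(u)$ of $x$. Otherwise it would cross a rectangle of $W$ that has a transverse vacant crossing.

**(B) Connection.** Let $\epsilon\le w\le\omega$ and $\varphi_x(w)\ge b+\epsilon$. The crossings of $R(w)/100$-dominoes form a connected net in the part of $W$ within $3R(w)$ of $x$. This net meets every curve of diameter $R(w)/10$ in that region. Call its cluster $\mathcal C_x(w)$. It has the following properties.

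- It has a tree within $R(w)$ of $x$.
- It contains $x$ if $x$ is a tree whose cluster reaches distance $R(w)$.
- It is unchanged when $x$ moves by at most $R(w)$ or $w$ moves by one slab, provided the hypothesis persists.

## III. DISTRIBUTION OF CLUSTER SIZES FOR THE MOST ABUNDANT SPECIES

### A. Abundance

**Lemma 6.** With probability tending to one, the most abundant species has $\varphi_0(\omega)=h+o(1)$. For fixed $\epsilon>0$, the expected number of species with $\varphi_0(\omega)\ge h-\epsilon$ is at most $L^{C\epsilon}$.

*Proof.* Lemma 1(c), with $f=\sigma^2\mathbf 1_W/L^2$, shows that every species has abundance
$$\frac{L^2\ell^2}{\pi\sigma^2}\left(\varphi_0(\omega)^2+o(1)\right). \tag{S7}$$
It therefore suffices to find the maximum of $\varphi_0(\omega)$ over species.

*Upper bound.* Suppose that $\varphi_0(\omega)\ge a$. Let $u>\omega$ be the smallest scale with $\varphi_0(u)\le2\epsilon'$, for a small $\epsilon'$. Then $\varphi_0(u)\ge\epsilon'$, and Lemma 2 gives $G_0(\omega,u)\ge a-3\epsilon'$. For each fixed $u$ these two events are independent.

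The densities $m_0$ of all species sum to at most $\sigma^2$, so at most $\sigma^2$ species satisfy the first event. Sum over $u$ and let $\epsilon'\to0$. The expected number of species with $\varphi_0(\omega)\ge a$ is at most
$$L^{2\beta-2a^2/(\alpha-\omega)+o(1)}.$$
This proves both the upper bound and the second assertion.

*Lower bound: initial growth.* Lemma 2 does not apply near zero density, so we first need a cruder estimate. Take the family of one tree alive at time $t_*$. Given the state at time $t$, let $x$ maximize $m_x(t)$, call the maximum $m^*$, and put $D=m_x(t/2)-m_x(t)$. We claim that, conditionally,
$$\mathbb ED=0,\qquad \mathbb ED^2\ge cm^*,\qquad \mathbb ED^4\le C\left(m^*+(m^*)^2\right). \tag{S8}$$

For this estimate only, if Lemma 1(a) ever fails, continue the family as a branching walk with the same mean semigroup. This alters the process with probability at most $L^{-A}$. It ensures that the jump rate at $y$ always lies between $\eta(y)/2$ and $\eta(y)+q*\eta(y)$.

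By (S3), each disc of radius $\sigma\sqrt t$ holds at most $Ctm^*$ members. Members farther than a large multiple of $\sigma\sqrt t$ from $x$ thus contribute at most $m^*/2$ to $m_x(t)$. At least $ctm^*$ members must then be nearer. Each of them contributes at least $c/t$ to $\mathbb E\langle D\rangle$, which proves the variance bound.

Since $g_s\le C/t$ on $[t/2,t]$, we also have
$$\langle D\rangle\le\frac Ct\int_{t/2}^t\left[m_x(s)+(q*m(s))_x\right]ds .$$
The same bound at any site $z$ gives $\mathbb E\,m_z(s)^2\le(m^*)^2+Cm^*$. Rosenthal's inequality then gives the fourth moment in (S8).

Initially $m^*\asymp1/t_*$. As $D\ge-m^*$, we have $\mathbb E|D|\le2m^*$. Hence $\mathbb E[D^2;D>c_0]\ge cm^*$ for a small constant $c_0$, and Cauchy–Schwarz gives $\mathbb P(D>c_0)\ge c/t_*$.

Once $m^*\ge c_0$, (S8) and the Paley–Zygmund inequality give $\mathbb P(D\ge c\sqrt{m^*})\ge c$. Each further halving of $t$ thus raises $\sqrt{m^*}$ by a constant, with probability at least $c$. For fixed $\gamma>0$, it follows that
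$$\mathbb P\Big(\max_x\varphi_x(\alpha-\gamma)\ge c\gamma\Big)\ge L^{-C\gamma}/t_* .$$
By Lemma 1(c), a comparable height is then attained on at least $\sigma^2t_*L^{-2\gamma}$ sites. Now sum over founders, using translation invariance. The expected number of families with $\varphi_0(\alpha-\gamma)\ge c\gamma$ is at least $L^{2\beta-C\gamma}$.

*Lower bound: Gaussian growth.* As a function of scale, $G_0$ is a Brownian motion. By the Cameron–Martin formula, it follows a line of total rise $h-\epsilon$ between $\alpha-\gamma$ and $\omega$, within any fixed tolerance, with probability at least
$$L^{-2(h-\epsilon)^2/(\alpha-\gamma-\omega)-o(1)}.$$
For small $\gamma$, Lemma 2 then shows that the expected number of families with $\varphi_0(\omega)\ge h-\epsilon$ diverges.

For two distinct families $\eta$ and $\tilde\eta$, consider the process $\eta-\tilde\eta$, with values in $\{-1,0,1\}$. It is monotone and changes one site at a time, so Harris's theorem [18] makes it positively associated. Success of $\eta$ is an increasing event and success of $\tilde\eta$ is a decreasing one, so the two are negatively correlated.

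The number of successes thus has variance at most its mean. Some family succeeds with probability tending to one, and so does the species containing it. ∎

Equation (S7) now gives the formula for $N$. In particular, $N=L^{2\omega+o(1)}$.

### B. Atypical regions and the nearest-neighbor distance

Cover $W$ by a grid of *$u$-squares* of side $R(u)$. By Lemma 1(a), each holds at most $L^{2u+o(1)}$ trees of the species. Put
$$F_d(u)=2(\omega-u)-\frac{2d^2}{\omega-u}.$$

**Lemma 7.** Fix $u<\omega$ and $d>0$. With probability tending to one, the most abundant species has $|\varphi(u)-h|\ge d$ in at most $L^{F_d(u)+o(1)}$ of the $u$-squares.

*Proof.* Consider all species with $|\varphi_0(\omega)-h|\le\epsilon$, and one site $x$ in each square. If $\varphi_x(u)\ge h+d-o(1)$, apply Lemma 2 from the last visit below $h+2\epsilon$. If $\varphi_x(u)\le h-d+o(1)$, apply it up to the first visit below $h-d+2\epsilon$.

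In either case $|G_x(w,w')|\ge d-5\epsilon$ for some $u\le w<w'\le\omega$. This event is independent of the history up to scale $\omega$. Its probability is at most $L^{-2(d-5\epsilon)^2/(\omega-u)+o(1)}$.

Sum over squares and over these species, whose expected number is at most $L^{C\epsilon}$. Markov's inequality, followed by $\epsilon\to0$, completes the proof. ∎

Lemma 7 with $u=0$, together with (S6), shows that the species differs from $\mathcal B(h)\cap W$ in $o(N)$ sites.

Let $D_i$ be the nearest-neighbor distances. For $\mathcal B(h)$, the fraction of points with $\sqrt{\rho(h)}\,D_i>z$ is $e^{-\pi z^2}+o(1)$ w.o.p., by Hoeffding's inequality for sums with finite-range dependence. Adding or deleting a point alters at most six other distances, so the species has the same limiting distribution.

The discs of radii $D_i/2$ around the trees are disjoint, so $\sum D_i^2\le CL^2$. This gives uniform integrability. Hence $\sqrt{\rho(h)}\,\mathrm{MNN}\to1/2$, which completes (i).

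It also follows that a positive fraction of the trees are isolated, so
$$cN\le\sum_{i\ge2}S_i\le N. \tag{S9}$$
From now on Lemma 5 applies with $b=h\hat r_c/\hat r$. Put $\delta=|b-h|=\omega\Delta$. For $u=s\omega$ we have $N^s=L^{2u+o(1)}$ and
$$F_\delta(u)=2\omega\left[1-s-\frac{\Delta^2}{1-s}\right].$$

### C. Upper bound on the number of clusters

Fix $0<s<1$ and a small $\epsilon>0$. By Lemma 1(a), a cluster with at least $N^s$ trees reaches beyond distance $R(u-\epsilon)$ from each of its trees.

*Case $b>h$.* By (A), every tree of such a cluster has $\varphi_x(u-\epsilon)>b-\epsilon$. Lemma 7 bounds the number of these trees by $L^{2u+F_\delta(u)+C\epsilon}$. There are none if $F_\delta(u)<0$ and $\epsilon$ is small.

*Case $b<h$.* By (B), $\mathcal C^*=\mathcal C_x(\omega)$ does not depend on $x$. A tree of any other cluster of size at least $N^s$ must have $\varphi_x(w)<b+\epsilon$ for some $w\in[u-\epsilon,\omega]$, since otherwise (B) would join it to $\mathcal C^*$.

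By (S5), we may take $w$ in a fixed finite subset of $[u-\epsilon,\omega)$, at the cost of replacing $b+\epsilon$ by $b+2\epsilon$. Both $F_d(w)$ and $2w+F_d(w)$ decrease with $w$. Lemma 7 therefore gives the same two conclusions for the clusters other than $\mathcal C^*$.

*Case $b=h$.* The total number of trees is $N=L^{2u+F_0(u)+o(1)}$, which is already the required bound.

Discarding the largest cluster instead of $\mathcal C^*$ can only lower the count. Dividing by $N^s$ and letting $\epsilon\to0$ gives
$$\mathcal N(N^s)\le L^{F_\delta(u)+o(1)}.$$
The absence of such clusters when $F_\delta(u)<0$ gives the upper bounds in (iii).

### D. Construction of clusters

Let $0<s<1-\Delta$, so that $\delta<\omega-u$. Take a small $\gamma>0$ and apply Lemma 3 three times, always in squares inside $W$.

1. Go from height $h$ at scale $\omega$ to height $b-\gamma$ at scale $u+4\gamma$. The slope has modulus below one. We obtain $L^{F_\delta(u)-C\gamma}$ sites $z$, at mutual distance at least $R(u+4\gamma)$.

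2. Near each $z$, rise with slope $2/3$ to find one site of height $b+\gamma$ at scale $u+\gamma$.

3. Near that site, continue with slope zero to scale $\gamma/2$. We obtain $L^{2u+\gamma-o(1)}$ sites, at mutual distance at least $R(\gamma/2)$, whose heights exceed $b+\gamma/2$ throughout $[\gamma/2,u+\gamma]$.

By (B), a single cluster has a tree within $R(\gamma/2)$ of every site found in step 3. It therefore has more than $N^s$ trees.

Near $z$ we have $\varphi(u+4\gamma)=b-\gamma+o(1)$, so (A) confines this cluster within $CR(u+4\gamma)$ of $z$. Each cluster thus arises from a bounded number of sites $z$. Letting $\gamma\to0$ proves (ii).

Letting $s\uparrow1-\Delta$ gives the lower bound on $S_2$ when $\Delta<1$. For $\Delta\ge1$ the bound is trivial.

If $b<h$, apply Lemma 3 with slope zero from $\omega$ to $\gamma$. Property (B) then gives $|\mathcal C^*|\ge L^{2\omega-C\gamma}$. This completes (iii).

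### E. Susceptibility

By (S9), $\chi\ge\max(1,S_2^2/N)$, which is the lower bound in (iv).

For the upper bound, clusters smaller than $N^\epsilon$ contribute at most $N^{1+\epsilon}$ to $\sum_{i\ge2}S_i^2$. Those with sizes in $[N^s,N^{s+\epsilon}]$ contribute at most
$$N^{\,1+s-\Delta^2/(1-s)+2\epsilon+o(1)},$$
and they contribute nothing if $s>1-\Delta$. The function $1+s-\Delta^2/(1-s)$ increases on $[0,1-\Delta)$ to the value $2-2\Delta$.

Sum over a finite grid of $s$, divide by the lower bound in (S9), and let $\epsilon\to0$. This proves (iv) and completes the proof of the theorem. ∎
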